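\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{remark}{Remark}

\begin{document}
\title{Rainbow independent sets in claw-free graphs:\\ a greedy proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using collapsibility of simplicial complexes and the topological colorful Helly theorem, Kim and Lew proved that any $\lfloor(\frac{\Delta}{2}+1)(n-1)\rfloor+1$ independent sets of size $n$ in a claw-free graph with maximum degree at most $\Delta$ have a rainbow independent set of size $n$. We give a short elementary proof, consisting of one greedy step and one augmenting path.

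By separate arguments, we also show that the conjecture of Aharoni, Briggs, Kim and Kim that motivated this theorem is true for claw-free graphs, for every $\Delta$, and false for general graphs.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $J_1,\ldots,J_t$ be independent sets in $G$, with repetitions allowed. We refer to the indices $1,\ldots,t$ as \emph{colors}, and we allow a vertex $v$ to receive the color $i$ only if $v\in J_i$. A set of vertices is \emph{rainbow} if its elements can receive pairwise distinct colors. For $n\geq 1$, we write $f_G(n)$ for the least $t$ such that any $t$ independent sets of size $n$ in $G$ have a rainbow independent set of size $n$.

This parameter was introduced by Aharoni, Briggs, Kim and Kim \cite{ABKK} as an extension of the rainbow matching problem, which is the case where $G$ is a line graph (see e.g.\ \cite{AB,ABCHS}). For graphs of bounded degree they proposed the following.

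\begin{conjecture}[Aharoni, Briggs, Kim, Kim \cite{ABKK}]\label{conj}
If $G$ has maximum degree at most $\Delta$ and $n\geq 1$, then
\[
    f_G(n)\leq \left\lceil\frac{\Delta+1}{2}\right\rceil(n-1)+1.
\]
\end{conjecture}

They verified the conjecture when $\Delta\leq 2$ or $n\leq 3$, showed that the bound would be sharp, and obtained the general estimate $f_G(n)\leq\Delta(n-1)+1$ for $\Delta\geq 1$. Related questions for $\Delta=2$ are treated in \cite{LL,MHGLY}.

A graph is \emph{claw-free} if no vertex has three pairwise non-adjacent neighbors. For such graphs, Kim and Lew proved the next bound, which agrees with Conjecture~\ref{conj} when $\Delta$ is even.

\begin{theorem}[Kim and Lew {\cite[Theorem 1.9]{KL}}]\label{thm:main}
If $G$ is claw-free with maximum degree at most $\Delta$ and $n\geq 1$, then
\[
    f_G(n)\leq \left\lfloor\left(\frac{\Delta}{2}+1\right)(n-1)\right\rfloor+1.
\]
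\end{theorem}

Their proof, the only earlier one known to us, takes a rainbow independent set $A$ of size $n-1$ and studies its link in the complex of vertex sets that contain no independent set of size $n$. The collapsibility number of this link is bounded by a chain of lemmas built on results of Tancer \cite{Tancer}, and the rainbow set is then supplied by the topological colorful Helly theorem of Kalai and Meshulam \cite{KM}.

Our main contribution is a direct proof of Theorem~\ref{thm:main}. It uses no simplicial complexes and quotes no outside result, not even Hall's theorem. (It does not reprove the collapsibility bounds of \cite{KL}.) From \cite[Proposition 5.5]{KL} we keep the idea of counting the edges that leave $A$, distinguishing vertices with one neighbor in $A$ from those with two. Augmenting paths in claw-free graphs go back to Minty \cite{Minty} and Sbihi \cite{Sbihi}, and coloring an augmenting path with unused colors is a standard approach to rainbow matchings \cite{AB,ABCHS,ABCZ}. The new step is a greedy rule in which every unused color reserves one or two vertices in advance.

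We complement this proof with two results that, as far as we know, are new. Neither is needed for Theorem~\ref{thm:main}. The first settles the case of odd $\Delta$, left open in \cite[Section 8]{KL}.

\begin{theorem}\label{thm:odd}
Conjecture~\ref{conj} holds for claw-free graphs, for all $\Delta$ and $n$.
\end{theorem}

The second shows that claw-freeness cannot be dropped from either theorem.

\begin{theorem}\label{thm:counter}
Let $q\geq 2$ be an integer, $\Delta=q^3(q+3)$ and $n=q(q+2)$. There is a graph $G$ with maximum degree at most $\Delta$ such that
\[
    f_G(n)> q^5(q-1)=\frac{q(q-1)}{(q+2)(q+3)}\,\Delta n.
\]
\end{theorem}

For $q=10$ this gives $f_G(120)>900000$, whereas Conjecture~\ref{conj} predicts at most $773620$. Letting $q\to\infty$, we see that the estimate $\Delta(n-1)+1$ cannot be improved by any constant factor.

Section~\ref{sec:prelim} fixes notation and recalls the augmenting path lemma. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, and Section~\ref{sec:odd} proves Theorem~\ref{thm:odd}. Section~\ref{sec:lower} describes the extremal examples and the construction for Theorem~\ref{thm:counter}. Two questions are posed in Section~\ref{sec:open}.

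\section{Preliminaries}\label{sec:prelim}

We write $[m]=\{1,\ldots,m\}$. The set of neighbors of a vertex $v$ is denoted by $N(v)$, and $N(P)=\bigcup_{v\in P}N(v)$. Once an independent set $A$ has been fixed, the \emph{weight} of a vertex $v$ is
\[
    w(v)=|N(v)\cap A|.
\]

The following fact is classical \cite{Minty,Sbihi}.

\begin{lemma}\label{lem:path}
Let $A$ and $J$ be independent sets in a claw-free graph, with $|A|<|J|$. Then there is a set $P\subset J\setminus A$ such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $(A\setminus N(P))\cup P$ is an independent set of size $|A|+1$.
\item Either $P$ is a single vertex, or two vertices of $P$ have weight $1$ and all the others have weight $2$.
\item Every vertex of $A$ has either $0$ or $2$ neighbors in $P$.
\end{enumerate}
\end{lemma}
\begin{proof}
The subgraph induced by $(A\setminus J)\cup(J\setminus A)$ is bipartite and claw-free, so its degrees are at most $2$ and its components are paths and even cycles. Since $|J|>|A|$, some component has more vertices in $J$ than in $A$. It must be a path $v_0a_1v_1\cdots a_kv_k$ with $k\geq 0$, $v_i\in J$ and $a_i\in A$. Let $P=\{v_0,\ldots,v_k\}$. As $J$ is independent, $P$ has no neighbors in $A\cap J$. Hence the edges between $P$ and $A$ are exactly the edges of this path, and (i)--(iii) follow.
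\end{proof}

\section{Rainbow independent sets by greedy reservation}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J_1,\ldots,J_t$ be independent sets of size $n$, where $t>(\frac{\Delta}{2}+1)(n-1)$. Let $A$ be a rainbow independent set of maximum size, and suppose that $|A|\leq n-1$. Fix distinct colors for the vertices of $A$, and let $F$ be the set of the $t-|A|$ remaining colors. Then
\begin{equation}\label{eq:weight}
    \sum_{v} w(v)=\sum_{a\in A}|N(a)|\leq \Delta(n-1)<2|F|.
\end{equation}

Go through the colors of $F$ one at a time. In its turn, color $i$ \emph{reserves} either one vertex of weight $2$ or two vertices of weight $1$, chosen among the vertices of $J_i$ that are not yet reserved. Each turn uses up weight $2$, so by \eqref{eq:weight} we reach a color $j\in F$ that cannot make a reservation, and there we stop. At this point, every vertex of weight $2$ in $J_j$ is reserved, and so is every vertex of weight $1$ in $J_j$ with at most one exception.

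Let $P$ be given by Lemma~\ref{lem:path} for $A$ and $J_j$. By (ii), we can choose $y\in P$ such that all vertices of $P\setminus\{y\}$ are reserved and at most one of them has weight $1$. Indeed, if $|P|>1$, then one of the two vertices of weight $1$ in $P$ is reserved, and we take $y$ to be the other.

Give $y$ the color $j$, and give every other vertex of $P$ the color that reserved it. These colors are distinct, because $j$ reserved nothing, and a color reserves two vertices only if both have weight $1$. They all lie in $F$, so none of them is used on $A$. By (i), the set $(A\setminus N(P))\cup P$ is therefore a rainbow independent set larger than $A$, a contradiction.
\end{proof}

\begin{remark}
The argument enlarges any rainbow independent set of size less than $n$. Starting from the empty set, it finds one of size $n$ in polynomial time.
\end{remark}

\section{Claw-free graphs with odd maximum degree}\label{sec:odd}

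In \eqref{eq:weight}, each $a\in A$ accounts for $|N(a)|/2$ unused colors. To prove Theorem~\ref{thm:odd} we round each of these terms down. Here we use two classical results. Hall's theorem \cite{Hall} states that a finite family of finite sets has a system of distinct representatives if any $k$ of the sets together contain at least $k$ elements, for every $k$. Brouwer's theorem states that every continuous map from a cube $[0,1]^m$ to itself has a fixed point.

The next lemma is a fractional substitute for a kernel in a digraph (compare \cite{AH}). It is the usual existence argument for equilibria of public goods games on networks \cite{BK}.

\begin{lemma}\label{lem:fixed}
Let $F$ be a finite set, and let $i\in T_i\subset F$ for each $i\in F$. Then there are real numbers $\lambda_i\geq 0$ such that, for every $j\in F$,
\[
    \sum_{i:\, j\in T_i}\lambda_i\geq 1,\qquad\text{with equality if }\lambda_j>0.
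\]
\end{lemma}
\begin{proof}
Take a fixed point of the continuous map $\varphi\colon[0,1]^F\to[0,1]^F$ given by
\[
    \varphi(\lambda)_j=\max\Big\{0,\;1-\sum_{i\neq j:\, j\in T_i}\lambda_i\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Note that $\lceil(\Delta+1)/2\rceil=\lfloor\Delta/2\rfloor+1$. Let $J_1,\ldots,J_t$ be independent sets of size $n$, where $t>(\lfloor\Delta/2\rfloor+1)(n-1)$. Choose $A$ and $F$ as in Section~\ref{sec:main}, and suppose again that $|A|\leq n-1$. Then $|F|>\lfloor\Delta/2\rfloor|A|$.

For $i\in F$, let $P_i$ be given by Lemma~\ref{lem:path} for $A$ and $J_i$. By (i) and the maximality of $A$, the vertices of $P_i$ cannot receive distinct colors from $F$. In particular, the sets $\{j\in F:\, v\in P_j\}$, for $v\in P_i$, have no system of distinct representatives. By Hall's theorem there is a non-empty $X_i\subset P_i$ such that
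\[
    T_i=\{j\in F:\, P_j\cap X_i\neq\emptyset\}
\]
has at most $|X_i|-1$ elements. Clearly $i\in T_i$, and by (ii),
\[
    2|T_i|\leq 2|X_i|-2\leq\sum_{v\in X_i}w(v).
\]
Take the numbers $\lambda_i$ from Lemma~\ref{lem:fixed}, and set $\mu(v)=\sum_{i:\,v\in X_i}\lambda_i$. Summing the inequality of that lemma over $j\in F$, we get
\[
    2|F|\leq 2\sum_{i\in F}\lambda_i|T_i|\leq\sum_v w(v)\mu(v)=\sum_{a\in A}\,\sum_{v\in N(a)}\mu(v).
\]
To reach a contradiction, it is enough to show that every $a\in A$ satisfies
\begin{equation}\label{eq:local}
    \sum_{v\in N(a)}\mu(v)\leq 2\left\lfloor\frac{|N(a)|}{2}\right\rfloor.
\end{equation}

Fix $a\in A$. By an \emph{active pair} we mean a non-empty set of the form $e=P_j\cap N(a)$ with $\lambda_j>0$. By (iii), $|e|=2$. If $X_i$ meets $e$ then $j\in T_i$, so the equality case of Lemma~\ref{lem:fixed} gives
\begin{equation}\label{eq:pair}
    \sum_{i:\,X_i\cap e\neq\emptyset}\lambda_i\leq 1.
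\end{equation}
A vertex $v\in N(a)$ with $\mu(v)>0$ belongs to some $X_j\subset P_j$ with $\lambda_j>0$, and hence to an active pair. So \eqref{eq:pair} implies $\mu(v)\leq 1$ for all $v\in N(a)$. This proves \eqref{eq:local} when $|N(a)|$ is even.

If $|N(a)|$ is odd, the active pairs do not partition $N(a)$. There are two cases:
\begin{itemize}
\item Some $v\in N(a)$ lies in no active pair. Then $\mu(v)=0$.
\item Two distinct active pairs $e,e'$ intersect, so that $|e\cup e'|=3$. By (iii), each $X_i$ contains at most two vertices of $e\cup e'$, and if it contains two then it meets both $e$ and $e'$. Adding \eqref{eq:pair} for $e$ and for $e'$, we obtain $\sum_{v\in e\cup e'}\mu(v)\leq 2$.
\end{itemize}
In both cases the left side of \eqref{eq:local} is at most $|N(a)|-1$, as required.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Extremal examples}

The following graphs from \cite{ABKK} attain the bound of Theorem~\ref{thm:odd}, and so also that of Theorem~\ref{thm:main} when $\Delta$ is even. Let $n\geq 2$ and $k=\lfloor\Delta/2\rfloor$. Join two elements of $\mathbb{Z}_{(k+1)n}$ if their cyclic distance is between $1$ and $k$. Every neighborhood is a union of two cliques of size $k$, so the graph is claw-free with maximum degree at most $\Delta$. Its independent sets of size $n$ are the $k+1$ residue classes modulo $k+1$. Taking each class $n-1$ times gives $(k+1)(n-1)$ sets with no rainbow independent set of size $n$.

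\subsection{A counterexample to Conjecture~\ref{conj}}

We build a graph in which every independent set of size $n$ must contain one of many disjoint sets of size $q$, and we make only $q-1$ colors available to each of these sets.

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $b=q^2$. The vertex set of $G$ is the disjoint union of $n=2q+q^2$ cliques:
\begin{itemize}
\item $S_1,\ldots,S_{2q}$, each a copy of $[q]\times[b]$;
\item $K_{\ell,s}$ for $\ell,s\in[q]$, each a copy of $([b]\times[b])\cup\{*\}$.
\end{itemize}
The edges between different cliques are as follows:
\begin{enumerate}[label=(\alph*)]
\item For $1\leq\ell<2q$ with $\ell\neq q$, join $(s,x)\in S_\ell$ to $(s',x')\in S_{\ell+1}$ if $(s,x)\neq(s',x')$.
\item Join $(s,x)\in S_q$ to $(s',y)\in S_{q+1}$ if $s\neq s'$.
\item For $\ell\in[q]$, join $(s,x)\in S_\ell$ to all vertices of $K_{\ell,s}$ outside $\{x\}\times[b]$, and join $(s,y)\in S_{q+\ell}$ to all vertices of $K_{\ell,s}$ outside $[b]\times\{y\}$.
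\end{enumerate}
A vertex of $S_\ell$ has degree at most $b^2+3qb=\Delta$, and a vertex of $K_{\ell,s}$ has degree at most $b^2+2b\leq\Delta$.

For $(s,x,y)\in[q]\times[b]\times[b]$, let $X_{s,x,y}$ consist of the $q$ copies of $(x,y)$ in $K_{1,s},\ldots,K_{q,s}$. Let $J_{s,x,y}$ consist of $X_{s,x,y}$, the copies of $(s,x)$ in $S_1,\ldots,S_q$, the copies of $(s,y)$ in $S_{q+1},\ldots,S_{2q}$, and the copies of $*$ in all the cliques $K_{\ell,s'}$ with $s'\neq s$. Then $J_{s,x,y}$ is an independent set of size $n$, and it is disjoint from $X_{s',x',y'}$ whenever $(s',x',y')\neq(s,x,y)$. Take $q-1$ copies of each $J_{s,x,y}$, for a total of $(q-1)qb^2=q^5(q-1)$ sets.

Let $I$ be any independent set of size $n$. It has exactly one vertex in each of the $n$ cliques. By (a) and (b), there are $s,x,y$ such that this vertex is $(s,x)$ in each of $S_1,\ldots,S_q$ and $(s,y)$ in each of $S_{q+1},\ldots,S_{2q}$. By (c), it follows that $X_{s,x,y}\subset I$. Only $q-1$ of our sets meet the $q$-element set $X_{s,x,y}$, so $I$ is not rainbow.
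\end{proof}

\begin{remark}
Kim and Lew conjectured that their collapsibility bound for the link of $A$ extends to all graphs of maximum degree at most $\Delta$, and noted that this would give Theorem~\ref{thm:main} without claw-freeness \cite[Conjecture 8.1]{KL}. Theorem~\ref{thm:counter} therefore disproves that conjecture as well.
\end{remark}

\section{Open problems}\label{sec:open}

Our counterexamples have large degree, while Conjecture~\ref{conj} is true for $\Delta\leq 2$.

\begin{problem}
What is the least $\Delta$ for which Conjecture~\ref{conj} fails? In particular, does it hold for $\Delta=3$?
\end{problem}

Unlike the proof of Theorem~\ref{thm:main}, the proof of Theorem~\ref{thm:odd} depends on a fixed point.

\begin{problem}
Is there a greedy proof of Theorem~\ref{thm:odd} for odd $\Delta$?
\end{problem}

\end{document}
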